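\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title[Mori Dream Spaces for two families of negative curves]{A complete classification of Mori Dream Spaces for two families of negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez Anaya, Gonz\'alez and Karu constructed two families of negative curves in blowups of toric surfaces of Picard number one. For each curve they decided the Mori Dream Space property on a two-parameter set of surfaces. We decide it for every surface in which one of these curves is negative, including self-intersection zero. This covers all blowups with a strictly negative curve of multiplicity two or three. The answer involves staircase regions and isolated exceptional slopes. For example, the blowup of $\PP(7,26,29)$ is not a Mori Dream Space.
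\end{abstract}
\maketitle

\section{Introduction}

Throughout, the ground field is algebraically closed of characteristic zero.

A rational triangle $\Delta$ defines a toric surface $X_\Delta$ of Picard number one, for example a weighted projective plane. Let $X$ be its blowup at the point $t_0=(1,1)$ of the torus, with exceptional curve $E$. We ask when $X$ is a Mori Dream Space (MDS), that is, when its Cox ring is finitely generated \cite{HK}. A \emph{negative curve} is an irreducible curve $C\neq E$ with $C^2\le 0$. If $X$ contains one, then $X$ is a MDS exactly when some curve $D$ is disjoint from $C$ (Cutkosky \cite{Cu}, extended in \cite[Lemma 2.1]{GGK1}).

Let $m$ be the multiplicity of $C$ at $t_0$. The first non-MDS examples \cite{GNW,GK} have $m=1$, and Inagawa and Kurano \cite{IK} gave a necessary and sufficient condition in that case. Examples with $m=2$ are due to Kurano and Nishida \cite{KN}. Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK1,GGK2} constructed two families of curves with arbitrary $m$. The main theorem of \cite{GGK2} classifies the MDS among triangles obtained by lengthening one side of a standard triangle. They later allowed $C^2=0$ and more curves \cite{GGK3}. In \cite{GGK4} they varied two slopes freely and, for the curves considered here, settled the upper half of the resulting region, leaving the lower half open. We treat all triangles, with all three slopes free.

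In suitable coordinates the two families have the following Newton polygons $P$.
\begin{enumerate}
\item For $m\ge2$, the triangle with vertices $(0,0)$, $(m-1,0)$, $(m,m+1)$.
\item For $m\ge3$, the quadrilateral with vertices $(0,0)$, $(\fl{m/2},0)$, $(\fl{m/2}+1,s_1)$, $(m,2m-1)$, where $s_1=1$ for odd $m$ and $s_1=3$ for even $m$.
\end{enumerate}
Number the edges $e_0,e_1,\dots$ counterclockwise from the origin. Let $\Delta$ be any rational triangle circumscribed about $P$ with area at most $m^2/2$. These are the triangles for which the curve is negative in $X$. An edge of $P$ is \emph{exposed} if it lies on the boundary of $\Delta$, and \emph{hidden} otherwise.

In the first family put
\[ K=m+1,\qquad I=m^2+m-1. \]
A lattice symmetry of $P$ exchanges $e_1$ and $e_2$, and for $m=2$ the symmetries permute all three edges. Let $\Delta(a,b)$ be the triangle with base on the $x$-axis, left side through $(0,0)$ and right side through $(m,K)$, in the respective directions
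\[ L(a)=(ma+m-1,\,Ka+m),\qquad R(b)=(b+1,\,K(b+1)+1). \]
The area condition for $\Delta(a,b)$ says that
\begin{equation}\label{neg}
(a-\theta)\Big(b+\frac1K\Big)\ge1,\qquad\text{where } \theta=\frac{mb+K}{(m^2-1)b+I},
\end{equation}
with both factors positive.

\begin{theorem}\label{A}
In the first family, up to a symmetry of $P$, one of the following holds.
\begin{enumerate}
\item $\Delta$ and $P$ have a common side. Then $X$ is a MDS.
\item $\Delta$ has vertices $(-\alpha,0)$, $(m-1+\beta,0)$, $(m,K)$ with $\alpha,\beta>0$. Then $X$ is a MDS if and only if $\alpha,\beta\le\frac1{m+2}$.
\item $\Delta=\Delta(a,b)$. Then $X$ is not a MDS if and only if one of these conditions holds:
\begin{enumerate}[\rm(N1)]
\item $b<0$;
\item $a<m$ and $\fl{a}\,b<1$;
\item $1\le a<1+\frac1m$ and $1\le b<\frac m{m-1}$, unless $b=1$ and $m$ is even;
\item $m\le a<K+\frac1m$ and $0<b<\frac1{\fl{ma}-1}$;
\item $m\le a<m+\frac mI$ and $\frac1{m^2-1}<b<\frac K{\fl{Ia}-K}$;
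\item $K+\frac1m\le a<K+\frac KI$ and $0<b<\frac1{KI-1}$, unless $b=\frac1{KI}$;
\item $m=2$, and either $1\le a<\frac98$, $2<b<\frac73$, or $1\le a<\frac{12}{11}$, $\frac73<b<\frac52$.
\end{enumerate}
\item None of the above applies. Then $X$ is not a MDS.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
In the second family, $X$ is a MDS if and only if one of the following holds.
\begin{enumerate}
\item $e_3$ is a side of $\Delta$.
\item $e_0$ and $e_2$ are exposed.
\item $m=3$, $e_0$ and $e_3$ are exposed, and the third side has slope in $[\frac{49}{13},4)$.
\item $m=3$, $e_2$ and $e_3$ are exposed, and the third side has slope in $(0,\frac14]\cup\{\frac{14}{53},\frac13\}$.
\item $m=4$, $e_0$ and $e_3$ are exposed, and the third side has slope in $\{\frac{11}3,\frac{59}{16}\}\cup[\frac{15}4,4)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{GGK2} is contained in parts (1) and (2) of Theorem~\ref{A}, and in the case of Theorem~\ref{B} where $e_0$ is exposed and $(m,2m-1)$ is a vertex of $\Delta$.

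Up to automorphisms of the torus there is one strictly negative curve with $m=2$, and there are two with $m=3$ \cite{Ku1}. All three belong to the families above.

\begin{corollary}
Theorems~\ref{A} and~\ref{B} decide the MDS property for every $X$ that contains a curve $C$ with $C^2<0$ and multiplicity two or three at $t_0$.
\end{corollary}

\begin{example}
The slopes $\frac15,\frac16,\frac27$ in Theorem~\ref{B}(4) give $\PP(7,19,22)$, $\PP(7,23,27)$ and $\PP(7,26,29)$. Hausen, Keicher and Laface \cite{HKL} expected all three blowups to be MDS. The first two are, and the third is not. The isolated slopes $\frac{14}{53}$ and $\frac{59}{16}$ give MDS blowups of $\PP(7,198,223)$ and $\PP(7,59,124)$.

The first non-MDS with a weight $5$ was Kurano's $\PP(5,103,169)$, where $m=7$ \cite{Ku2}. The slope $\frac{64}{17}$ in Theorem~\ref{B}(3) gives the non-MDS blowup of $\PP(5,64,107)$. The triangle $\Delta(1,\frac{22}9)$ with $m=2$ gives that of $\PP(5,102,151)$. Both lie near the ends of the MDS range that \cite[Section 3]{GGK4} attributes to Srinivasan \cite{Sr}, so in characteristic zero short intervals must be removed from that range. In positive characteristic both are MDS by \cite{Cu}.
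\end{example}

The proofs study the class of $D$ on infinitesimal neighborhoods of $C$, as in \cite{IK,Ku2}. Section~\ref{s3} adapts Laufer's computation sequences and minimally elliptic cycles \cite{La1,La2} to this problem and evaluates the obstruction by residues. We do not treat negative curves outside the two families, and we have no criterion for a general negative curve.

\section{Negative curves}

Write $\chi^u$ for monomials, $f[u]$ for the coefficient of $\chi^u$ in $f$, and $\mult f$ for the order of $f$ at $t_0$. Put $w=1-y$. The equation of $C$ is $\xi=\xi_m$, defined as follows.

In the first family let $v=1-xy$ and $\xi_m=(v^K-x^mw^K)/(1-x)$. Then
\begin{equation}\label{rec}
\xi_{m+1}=v\xi_m+x^mw^K=xw\xi_m+v^K.
\end{equation}
The function $\tau=v/xw$ parametrizes $C$, with $x=\tau^{-K}$ and $y=-(\tau+\dots+\tau^m)$.

In the second family let $v=1-xy^2$, $\xi_0=1$, $\xi_1=1-xy$ and $\xi_{m+1}=v\xi_m+xw^2\xi_{m-1}$. Define $\Phi_0=0$, $\Phi_1=1$, $\Phi_{n+1}=\Phi_n+z\Phi_{n-1}$. With $z=xw^2/v^2$ and $\rho=\xi_1/v$ we have
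\[ \xi_m=v^m(\Phi_m\rho+z\Phi_{m-1}),\qquad x=\frac{(\rho^2-\rho-z)^2}{z},\qquad y=\frac{\rho-1}{\rho^2-\rho-z}. \]
Since $\Phi_m^2-\Phi_{m-1}\Phi_{m+1}=(-z)^{m-1}$, the curve is parametrized by
\begin{equation}\label{par}
x=z^{2m-1}/\Phi_m^4,\qquad y=-\Phi_m\Phi_{m+1}/(-z)^m .
\end{equation}
Here we put $\tau=1/z$. The edges $e_0,e_1,e_2,e_3$ correspond to the roots of $\Phi_{m+1}$, to $z=\infty$, to the roots of $\Phi_m$, and to $z=0$. On $e_0$ we have $x=z$, and on $e_2$ we have $xy^4=1/z$. The roots of $\Phi_n$ are the distinct negative numbers $-1/(4\cos^2(\pi l/n))$, $0<l<n/2$.

In both families $\xi$ is irreducible of multiplicity $m$ (see \cite[Section 2]{GGK2}), and $P$ has area $(m^2-1)/2$ and lattice perimeter $m+1$. Moreover $y$ is a polynomial of degree $m$ in $\tau$ with simple roots. The point $\tau=\infty$ corresponds to the last edge of $P$, and the roots correspond to the other edges.

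\subsection{Companions}
For an edge $e$ let $\vec e$ be its primitive counterclockwise direction and $|e|$ its lattice length. Let $\ord_e$ be the monomial valuation with $\ord_e\chi^u=\det(\vec e,u)$, and $B_e$ its divisor. On the blowup at $t_0$ of a toric surface containing all $B_e$, the curve $C$ is a $(-1)$-curve meeting $B_e$ transversally in $|e|$ points. The strict transform of $f=0$ has intersection number
\begin{equation}\label{int}
-\sum_e|e|\ord_ef-m\mult f
\end{equation}
with $C$. We call $f$ a \emph{companion} if $\xi\nmid f$ and this number is zero. Examples are $w$, $v$ and, in the first family, $\xi_{m\pm1}$.

\begin{lemma}\label{comp}
Let $\Pi$ be a rational polygon with $-\sum|e|\ord_e\Pi=mn$. Let $f\ne0$ be supported in $\Pi$ with $\mult f\ge n$. If $\xi\nmid f$, then $f$ is a companion and $\ord_ef=\ord_e\Pi$ for all $e$. The condition $\xi\nmid f$ holds if the polygon circumscribed about $P$ with the same normals as $\Pi$ has area greater than $m^2/2$.
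\end{lemma}

\begin{proof}
The first claim holds because \eqref{int} is nonnegative. For the second, $C$ is nef with $C^2>0$ on the blowup of $X_\Pi$. Hence it is not a component of an effective divisor orthogonal to it.
\end{proof}

The normal of a hidden edge lies inside the normal cone of a vertex of $\Delta$. We say that the edge is \emph{attached} to this vertex. The curve $C\subset X$ passes through the fixed points of exactly these vertices. So Cutkosky's criterion reads as follows: $X$ is a MDS if and only if there is a non-monomial companion $\zeta$ such that each of these normal cones lies in the normal cone of a vertex of the Newton polygon of $\zeta$. We then say that $\zeta$ \emph{defines $D$}. Let $\Delta'$ be the triangle homothetic to $\Delta$ and circumscribed about this Newton polygon. For a hidden edge $e$, the initial exponent $p_e$ of $\zeta$ along $B_e$ is the corresponding vertex of $\Delta'$.

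\begin{lemma}\label{vert}
No triangle of area at most $m^2/2$ containing $P$ has a vertical side. If the last edge of $P$ is a side of $\Delta$, then $w$ defines $D$.
\end{lemma}

\begin{proof}
The chord of $P$ over $x=m/2$ has length $c>m/2$ and distance at least $m/2$ from a vertical side. Such a triangle therefore has area at least $mc$. In the second statement the third vertex must have $0<x<m$, since otherwise we could cut $\Delta$ down to a triangle with a vertical side. So $w$ satisfies the criterion.
\end{proof}

Suppose $\zeta$ defines $D$. After replacing $\zeta$ by a power, there is a product $\zeta^\circ=\chi^uw^\alpha v^\beta$ with integer exponents that has the same orders along all $B_e$, and hence along $E$. Let $p_e^\circ$ be its initial exponent along $B_e$.

\begin{lemma}\label{first}
There is a polynomial $\ell=\ell_0+\ell_1\tau$ such that $p_e=p_e^\circ+\lambda_e\vec e$ for every hidden edge $e$, where $\lambda_e=\ell_1$ for the last edge, and otherwise $\lambda_e=\ell(c)y'(c)$ for every $c\in C\cap B_e$. Moreover $\chi^{\lambda_e\vec e}$ is constant on $C\cap B_e$.
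\end{lemma}

\begin{proof}
The function $\phi=\zeta/\zeta^\circ$ is a unit near $C$, so it is constant on $C$. On $B_e$ it is a multiple of $\chi^{\lambda_e\vec e}$ for some $\lambda_e$, which gives the last claim.

Along $C$, the form $d\log\phi$ is a conormal section. The form $\Omega=d\log x\wedge d\log y$ has simple poles on the toric boundary and a simple zero on $E$. So $d\log\phi$ is the contraction of $\Omega$ with a vector field on $C$ that vanishes at the boundary points and has poles bounded by $E|_C$. As $E|_C$ is the zero divisor of $1-y$, this vector field is $\ell(\tau)\frac y{1-y}\partial_\tau$ with $\deg\ell\le1$. Restricting to $B_e$ shows that $\lambda_e$ is the eigenvalue of the vector field at the boundary point, up to a sign independent of $e$.
\end{proof}

\subsection{Companions in the first family}
Put $b_*=1/(m^2-1)$. Several of the following polynomials are known: $\zeta_0$ from \cite{GGK3}, $\zeta_*$ and $\zeta_1$ from \cite{GGK4}, and for $m=2$ both $\zeta_*$ and $\zeta_{7/3}$ from \cite{KM}. We construct them in the form needed here.

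\begin{proposition}\label{list}
There are companions supported in the following polygons, each with the same $\ord_e$ as its polygon for all $e$.
\begin{enumerate}[\rm(a)]
\item $\zeta_0$, in a triangle homothetic to $\Delta(m,0)$ with right side $mR(0)$. All lattice points of this side are in its support.
\item $N$, in the polygon with vertices $(0,0)$, $(m^2-m-1,0)$, $(m^2-m,1)$, $(m^2-1,I)$.
\item $\zeta_*$, in a triangle homothetic to $\Delta(m,b_*)$ with right side $(m^2,KI)$.
\item $\zeta_1$, in the lattice polygon with consecutive edges
\[ (n-m,0),\quad \fl{m/2}R(1),\quad \epsilon R(0),\quad -\ce{m/2}L(1),\quad (\epsilon-1)L(0). \]
Here $n=m^2-1+\ce{m/2}$, and $\epsilon\in\{0,1\}$ is the parity of $m$.
\item For $m=2$, $\zeta_2$ and $\zeta_{7/3}$, in triangles homothetic to $\Delta(1,2)$ and $\Delta(1,\frac73)$ with right sides $(6,20)$ and $(10,33)$.
\end{enumerate}
\end{proposition}

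\begin{proof}
In each case we apply Lemma~\ref{comp}. By \eqref{rec}, for $j\le m$ the quotient
\[ \big(\xi^{j+2}-(-1)^jx^{m(j+1)-1}w^{K(j+1)-1}v^{m-j}\big)/\xi_{m+1} \]
is a polynomial of multiplicity at least $m(j+1)-1$, not divisible by $\xi$. Take $j=m$ for $\zeta_0$ and $j=m-1$ for $N$. The numerator is supported in the Minkowski sum of the stated polygon and the Newton polygon of $\xi_{m+1}$. The right edge polynomial of $\zeta_0$ has the form $(1\pm t^{m+1})/(1\pm t)$.

Since $\zeta_0(x,1)=(1-x)^I$ and $\xi(x,1)=(1-x)^m$, we may set $\zeta_*=(\zeta_0^m-\xi^I)/w$. The numerator is supported in the polygon with vertices $(0,0)$, $(m^3-m,0)$, $(mI,KI)$, $(mI,KI+1)$. This gives (c).

The polygon in (d) has area $(n^2-1)/2$ and perimeter $n+1$. By Pick's theorem it has $\binom{n+1}2+1$ lattice points, so it supports a polynomial of multiplicity at least $n$. Twice the area of the circumscribed polygon in Lemma~\ref{comp} is $m^2-1+\frac1{2+1/K}+\frac1{2-\theta'}$ with $\theta'\ge K/I>1/K$, which exceeds $m^2$. The same argument with $n=11$ gives $\zeta_2$ in the triangle $(0,0),(6,0),(12,20)$. There twice the circumscribed area is $3+\frac3{10}+\frac{11}{15}>4$.

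For $m=2$ the polynomial $\zeta_1$ has the primitive right edge $(2,7)$, so it is irreducible by \cite[Lemma 2.1]{GGK2}. Along $E$ and along each edge of its Newton polygon, $\zeta_2^2$ has order at least that of $\xi^{11}$. Hence $\zeta_2^2/\xi^{11}$ has no poles on the complete curve $\zeta_1=0$, and equals a constant $c$ there. The quotient $\zeta_{7/3}=(\zeta_2^2-c\xi^{11})/\zeta_1$ has multiplicity at least $18$. It is supported where $y\ge0$, $5x-3y\ge1$ and $33x-10y\le330$.
\end{proof}

\section{Divisors and cohomology}\label{s3}

In this section exactly two edges are hidden, namely $e_1$ and an edge $e$. Both have lattice length one, and they are attached to different vertices. Let $\tilde X\to X$ be the toric modification that extracts $B=B_e$ and $B'=B_{e_1}$. Contracting the $(-1)$-curve $C\subset\tilde X$ gives a surface $S$ on which $B$ and $B'$ cross transversally at a smooth point. Put $Z_{ij}=iB+jB'\subset S$.

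Each of $B$ and $B'$ contains two torus fixed points, which we call \emph{corners}. In suitable coordinates $(i,h)$, a monomial of order $i\ge0$ is regular at the corner $q$ when $h\le i\alpha_q$, for some rational $\alpha_q$. Write the degree of $\cO_{\tilde X}(-iB)$ on $B$, modulo torsion, as $i+F(i)$, and define $G(j)$ in the same way for $B'$. We can choose the coordinates so that $F(i)$ is the sum of $\fl{i\alpha_q}$ over the corners of $B$, and likewise for $G$. In particular $F$ and $G$ are superadditive. On $S$ we have
\begin{equation}\label{gr}
\begin{split}
\cO(-Z_{ij})/\cO(-Z_{i+1,j})&\cong\cO_{\PP^1}(F(i)-j),\\
\cO(-Z_{ij})/\cO(-Z_{i,j+1})&\cong\cO_{\PP^1}(G(j)-i).
\end{split}
\end{equation}

Fix a nonzero nef Cartier divisor $D_0$ on $X$ with $D_0\cdot C=0$. Replacing it by a multiple, we may assume that $D_0\cdot E=n_0m$ and that $n_0C$ is Cartier. It induces a line bundle on $S$ of degree zero on $B$ and $B'$. Taking the logarithm gives a class $\delta_Z\in H^1(Z,\cO_Z)$ for every $Z=Z_{ij}$.

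\begin{lemma}\label{crit}
$X$ is a MDS if and only if $\delta_Z=0$ for all $Z$.
\end{lemma}

\begin{proof}
If $D$ exists, then $D_0$ is torsion on $Z$, so $\delta_Z=0$. Conversely, if all $\delta_Z$ vanish, then $D_0$ is trivial on the preimage of $n_0C$ in $\tilde X$. The divisor $D_0-n_0C$ is pulled back from $X_\Delta$, so its $H^1$ vanishes \cite[Lemma 3.1]{GGK2}. The trivializing section therefore lifts to a global section, whose zero divisor misses $C$.
\end{proof}

The next lemma uses the inequality
\begin{equation}\label{star}
G(F(i)+1)\ge i. \tag{$*$}
\end{equation}

\begin{lemma}\label{path}
Let $F$ and $G$ be nondecreasing and unbounded. Suppose \eqref{star} holds for all $i\ge i_1$, and that $j_1\le F(i_1)+1$ and $i_1\le G(j_1)+1$. If $\delta_Z=0$ for $Z=Z_{i_1j_1}$, then $X$ is a MDS. In particular, $X$ is a MDS if \eqref{star} holds for all $i\ge1$.
\end{lemma}

\begin{proof}
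Starting from $(i_1,j_1)$, raise $j$ to $F(i)+1$, then raise $i$ by one, and repeat. Every step has degree at least $-1$ in \eqref{gr}, so restriction is an isomorphism on $H^1$. For the last claim start at $Z_{01}\cong\PP^1$.
\end{proof}

\subsection{Residues}
From now on we consider companions $f$ whose initial forms along $B$ and $B'$ are monomials, with exponents $p$ and $p'$. The \emph{data} of $f$ consist of $\mu=p-p'$ and one integer for each exposed edge:
\[ c_\nu=\ord_{e_\nu}(\chi^{p'}/f)\quad(\nu=0,2),\qquad c_3=\ord_{e_3}(\chi^p/f). \]
Data are additive in products. The divisor $D_0$ has data too: all its $c_\nu$ vanish, and its $\mu$ is parallel to the side of $\Delta$ that joins the two vertices with attached edges.

Consider the principal parts of $\log(f/f[p]\chi^p)$ at the corners of $B$, and of $\log(f/f[p']\chi^{p'})$ at the corners of $B'$. They define a class $\delta_Z(f)\in H^1(\cO_Z)$. Suppose a product $\phi$ of powers of companions has zero data. After multiplying by a monomial and a constant, $\phi$ is a unit equal to $1$ along $B\cup B'$ away from the corners. Then $\log\phi$ is a section of $\cO_Z$ away from the corners, so its principal parts have class zero. Thus $\delta_Z(f)$ is a linear function of the data. A product with the data of a multiple of $D_0$ trivializes that multiple away from the corners. So, up to sign, this linear function takes the value $\delta_Z$ on the data of $D_0$ whenever they lie in its domain.

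Call $(i,j)$ \emph{critical} if $j=F(i)+1$, $i=G(j)+1$, and one of the following holds:
\begin{itemize}
\item $(i,j)$ is $(1,0)$ or $(0,1)$;
\item $F$ and $G$ are nondecreasing, and $G(F(i'))<i'\le G(F(i')+1)$ for $0<i'<i$.
\end{itemize}
For a corner $q$ of $B$, let $u_q$ be the first monomial of order $i$ that is not regular at $q$. Let $V_q$ be the endpoint of $e$ corresponding to $q$. Put $\epsilon_q=1$ at the counterclockwise end of the edge and $\epsilon_q=-1$ at the other end. Define the same for $B'$, using order $j$. Write $p_q$ for $p$ or $p'$ according to the position of $q$. Call $f$ \emph{admissible} if, at each corner, no monomial of $f/\chi^{p_q}$ of order at most $i$ (respectively $j$) lies beyond the ray through $u_q$.

\begin{proposition}\label{res}
Let $(i,j)$ be critical and $n=i+j+1$. There are a companion $g$ and a linear function $\pi$ of the data of companions with the following properties.
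\begin{enumerate}[\rm(a)]
\item The initial exponents of $g$ are $nV_q-u_q$, its order along each exposed edge is one more than that of $\xi^n$, and $\pi(g)=0$.
\item If $f$ is admissible, then
\[ \pi(f)=\sum_q\epsilon_q\,\frac{g[nV_q-u_q]}{\xi[V_q]^n}\cdot\frac{f[p_q+u_q]}{f[p_q]}. \]
\item Assume the data of $D_0$ lie in the rational span of the data of companions. If $X$ is a MDS, then $\pi(D_0)=0$. The converse holds if $F$ is strictly increasing, $G(j+1)\ge i$, and \eqref{star} holds for all $i'>i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=Z_{i+1,j+1}$. Along the path of Lemma~\ref{path}, all degrees before $(i,j)$ equal $-1$. By \eqref{gr}, $h^1(\cO_Z)=1$, while $h^1$ vanishes for $Z_{i,j+1}$ and $Z_{i+1,j}$. The cases $(1,0)$ and $(0,1)$ follow directly from \eqref{gr}. By duality, $H^0(S,K_S+Z)$ is spanned by a form $\omega$ with poles of order exactly $i+1$ and $j+1$ along $B$ and $B'$.

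Write $\omega=g\Omega/\xi^n$. Then $g$ is supported in the interior of $n\Delta$, and $\mult g\ge nm-1$. If $\chi^u$ occurs in the initial form of $g$ along $B$, then $nV_q-u$ has order $i$ and is not regular at $q$, for both corners. The two vectors $u_q$ are $F(i)+i+2=n$ steps apart, so $u=nV_q-u_q$. The same holds on $B'$. The pole of $\omega$ along $C$ therefore has order exactly $n$, so $\xi\nmid g$. Finally
\[ -\sum|e|\ord_eg\le n(m^2-1)+i+j-(m-1)=m(nm-1), \]
so nonnegativity of \eqref{int} shows that $g$ is a companion with the stated orders.

We claim that $F(i')+F(i-i')=F(i)$ for $0<i'<i$. Otherwise
\[ i\le G(F(i')+1)+G(F(i-i')+1)\le G(j)=i-1. \]
Criticality also gives $F(G(j')+1)\ge j'$ for $0<j'<j$, so the same argument applies to $G$. Hence $\fl{i'\alpha_q}+\fl{(i-i')\alpha_q}=\fl{i\alpha_q}$ at each corner of $B$, and similarly on $B'$.

This has two consequences. First, a monomial $(i',h)$ of $g/\chi^{p_q}$ with $i'\le i$ satisfies $h<\fl{i\alpha_q}+1-(i-i')\alpha_q$, so it is regular. Second, a monomial of order at most $i$ that is not beyond the ray through $u_q$ is either regular or equal to $u_q$.

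Let $\pi(f)$ be the duality pairing of $\delta_Z(f)$ with $\omega$. It is the sum over the corners of $\epsilon_q$ times the constant term of $\log(f/f[p_q]\chi^{p_q})\,g/\xi^n$. Up to the relevant order, $g/\xi^n$ is a multiple of $\chi^{-u_q}$ times a unit. This gives (b) and $\pi(g)=0$. Part (c) follows from Lemmas~\ref{crit} and~\ref{path}, because $\omega$ spans the dual of $H^1(\cO_Z)$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Suppose $e_0$ is exposed and $\Delta$ has no side in common with $P$. Then $e_1$ and $e_2$ are attached to different vertices, and up to symmetry we are in case (2) or (3). So in case (4) the edge $e_0$ is hidden, and for $m=2$ all edges are hidden.

\subsection{Cases (1) and (4)}
If the common side is $e_2$ or $e_1$, use Lemma~\ref{vert} and symmetry. Suppose it is $e_0$. The convex hull of $P$ and $(m,m)$ has area $m^2/2$, so $(m,m)$ is not interior to $\Delta$. Hence the right side has slope between $m$ and $K$. Together with the symmetric bound on the left side, this shows that $\xi_{m-1}$ defines $D$.

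In case (4), suppose $\zeta$ defines $D$. Let first $m\ge3$. The function $v^K/x^mw^K$ has order zero along every $B_e$, so we can choose $\zeta^\circ$ with $p_{e_0}^\circ=p_{e_0}$. Then $\ell$ in Lemma~\ref{first} has $m-1\ge2$ roots, so $\ell=0$. Thus $p_{e_2}-p_{e_0}$ is vertical if $e_2$ is hidden, and $p_{e_1}-p_{e_0}$ is parallel to $(1,1)$ if $e_1$ is hidden. There is no common side, so one of these vectors is a side of $\Delta'$. Up to symmetry this contradicts Lemma~\ref{vert}.

Let $m=2$, and take $\zeta^\circ=\chi^uw^n$ with $n=\mult\zeta$. Lemma~\ref{first} gives $\sum\lambda_e=0$. The points $p_e$ lie on the sides of a translate $P'$ of $\frac{2n}3P$, and divide them in ratios $r_e\in[0,1]$. For $\zeta^\circ$ these ratios are $1,0,\frac12$, so $\sum r_e=\frac32$. If two of the $p_e$ coincide, then $\Delta$ has a side parallel to a median of $P$. This side is vertical after a symmetry, which is impossible. Otherwise
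\[ \frac{\operatorname{Area}\Delta'}{\operatorname{Area}P'}=1-\sum r_e+\sum_{e<e'}r_er_{e'}\le\frac14 . \]
But $D^2\ge0$ says that this ratio is at least $\frac34$.

\subsection{Case (2) and conditions (N1), (N2)}
We apply Section~\ref{s3} with $e=e_2$. If the right side has direction $R(b)$, then
\[ G(j)=\fl{jb}+\fl{j/K}. \]
In case (2), the inequality $\beta>\frac1{m+2}$ means $b<0$. If $\alpha,\beta\le\frac1{m+2}$, then $\xi_{m+1}$ defines $D$.

Suppose $b<0$, in case (2) or (3). Then $b>-1/K$ by the area condition, and $(0,1)$ is critical. We have $\pi(w)=0$. We also have $\pi(\zeta_0)\ne0$, because $u_q=R(0)$ at the corner of $B'$ on the right side. The data of $D_0$ are a combination of those of $w$ and $\zeta_0$, and its $\mu$ is not vertical. So $X$ is not a MDS. This proves (2) and (N1).

From now on $\Delta=\Delta(a,b)$ with $b\ge0$. Let $q_1,q_2$ be the corners of $B$ on the left and right sides. Let $q_3,q_4$ be the corners of $B'$ on the right side and the base. Give the monomial $x^{-r}y^{-s}$ the coordinates
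\[ (i,h)=(ms-Kr,\ s-r). \]
For $i\ge0$, it is regular at $q_1$ when $h\le i(a+1)$, and at $q_2$ when $h\ge i\theta$. Hence
\[ F(i)=\fl{ia}-\ce{i\theta}. \]
Note that $\theta$ increases with $b$, and $\frac1m<\frac KI\le\theta<\frac m{m^2-1}$. The exponents $(0,-1)$ and $-R(0)$ have coordinates $\mathbf s=(m,1)$ and $\mathbf s'=(I,K)$.

In (N2) the pair $(1,j)$ with $j=\fl a$ is critical. We have $\pi(w)=\pi(g)=0$, and $\pi(v)\neq0$ because $u_{q_2}=xy$. Also $c_0(w)=0$ and $c_0(g)=m-j\ne0$. So the data of $w,g,v$ are a basis, and the only data with $\pi=c_0=0$ are multiples of those of $w$. Hence $X$ is not a MDS.

\subsection{Leading monomials}
Let $b>0$. Order monomials first by $i$ and then by $h$, and put
\[ \Gamma=\{(i,h): i\ge1,\ G(\fl{ia}-h)\ge i\}. \]
This set is closed under addition and grows with $a$.

\begin{lemma}\label{lead}
Let $\psi\neq0$ be a formal function along $B\cup B'\subset S$ that vanishes on $B\cup B'$ and is regular except for a pole at $q_2$. Then the leading monomial $(i,h)$ of its expansion at $q_2$ lies in $\Gamma$.
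\end{lemma}

\begin{proof}
Let $j$ be the order of $\psi$ along $B'$. The initial form along $B$ is a Laurent polynomial supported between $h$ and $i(a+1)$, and it vanishes to order at least $i+j$ at $C$. So $j\le\fl{ia}-h$. The initial form along $B'$ gives $i\le G(j)$ in the same way.
\end{proof}

\begin{lemma}\label{psi}
Let $a\ge m$ and $u\in\Gamma$. There is a function $\psi_u$, regular along $B\cup B'$ except at $q_2$, whose expansion at $q_2$ is $\chi^u$ times a series with nonzero constant term in monomials with $i\ge0$ and $h\ge i/m$. If $b\ge b_*$, we can replace the last inequality by $h\ge iK/I$.
\end{lemma}

\begin{proof}
Let $f=w$ for the first claim and $f=\zeta_*$ for the second. Write $u=(i,h)$, $j=\fl{ia}-h=Kd+r$ with $0\le r<K$, and $n=i+j$. Put
\[ \psi_u=\xi^nN^r\chi^{u'}\zeta_0^\alpha f^\beta, \]
choosing $u',\alpha,\beta$ so that the expansions at $q_2$ and $q_4$ begin with $\chi^u$ and $x^{-d}y^r$. This is possible because the required $\mu(\zeta_0^\alpha f^\beta)$ has first coordinate $-m(h+d+r)$, and $\mu(\zeta_0),\mu(f)$ generate all vectors with first coordinate divisible by $m$.

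The orders of $\psi_u$ along $B,B',B_{e_0},C$ are $i,j,0,n$. Intersecting its divisor with $C$ shows that the order along $E$ is zero. So $\psi_u$ is regular away from the corners, and also at $q_4$. At $q_1$ and $q_3$ every factor is a monomial times a unit. The resulting monomial at $q_1$ is $(i,i+\fl{ia})$, which is regular. At $q_3$ it is $x^{n-d}y^{r+nK}$, which is regular because $i\le G(j)$. The form of the expansion at $q_2$ follows from Proposition~\ref{list}.
\end{proof}

\subsection{Conditions (N3)--(N7)}
Suppose $\zeta$ defines $D$. Let $f,f'$ be companions with $c_0=0$ and independent $\mu$, such that $\mu(\zeta)$ is not parallel to $\mu(f')$. Some product $\phi$ of powers of $\zeta,f,f'$ has zero data and involves $f$ with a nonzero exponent. Normalize it as in Section~\ref{s3} and put $\psi=\log\phi$. In each use below, $f$ and $f'$ are monomials times units at $q_1,q_3,q_4$, so Lemma~\ref{lead} applies.

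\emph{(N3) and (N4).} Take $f=w$. Take $f'=\zeta_1$ in (N3) and $f'=\zeta_0$ in (N4). All monomials of $\psi$ have $h\ge i/m$, and $\mathbf s$ occurs. So
\[ G(\fl{ia}-1)\ge i\quad\text{for some }1\le i\le m. \]
In (N3) the left side is $\fl{(i-1)b}<i$. In (N4) the number $j=\fl{ia}-1$ satisfies $jb<1$ and $j<Ki$, so again $G(j)<i$. Both cases are contradictory.

\emph{(N5).} Take $f=\zeta_0$ and $f'=\zeta_*$. All monomials of $\psi$ have $h\ge iK/I$, and $\mathbf s'$ occurs. If the leading monomial $u$ is not $\mathbf s'$, then it has $h>iK/I$ and lies in $\Gamma$. Subtracting a multiple of the second function $\psi_u$ of Lemma~\ref{psi} removes $u$ and does not change the coefficient of $\mathbf s'$. After finitely many steps we get $\mathbf s'\in\Gamma$. But $J=\fl{Ia}-K$ satisfies $\fl{J/K}=m^2-2$ and $Jb<K$, so $G(J)<I$.

\emph{(N6).} Among fractions with denominator at most $I$, only $K/I$ lies strictly between $\frac1m$ and $\frac m{m^2-1}$. Hence $F(i)=Ki-1$ for $0<i<I$, and $F(I)=KI-2$. So $(I,KI-1)$ is critical, with $u_{q_2}=\mathbf s'$ and $\pi(\zeta_0)\ne0$. The companion $g$ has $c_0=0$, and $\mu(g)$ is parallel to $R(1/KI)$. Therefore $\pi(D_0)=0$ exactly when $b=1/KI$.

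\emph{(N7).} For the first rectangle take $f=\zeta_1$ and $f'=\zeta_2$. The leading monomial has $i\le8$ and $h\ge5i/8$. Then $j=\fl{ia}-h\le3i/8$, while $G(j)<8j/3$ for $j\geq1$. So this monomial is not in $\Gamma$.

For the second rectangle we need the midpoint of the right edge of $\zeta_2$ to lie in its support. Apply the proof of Lemma~\ref{lead} to $\log(\zeta_2w/\zeta_1^3)$ on the surface of $\Delta(\frac54,2)$. The leading monomial has $i\le2$ and $h\ge1$, which forces $(i,j)=(2,1)$. The initial form along $B'$ is supported on four consecutive monomials and has a triple zero. So it contains the extreme monomial $x^3y^{10}$, which can only come from that midpoint.

Now take $f=\zeta_2$ and $f'=\zeta_{7/3}$. The leading monomial has $i\le11$ and $h\ge7i/11$, so $j\le4i/11\le4$. For $j=1,2,3,4$ we have $G(j)\le2,4,8,10$, which is less than $11j/4$. This is again a contradiction.

\subsection{The remaining triangles are MDS}
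On the following lines a companion from Proposition~\ref{list} defines $D$:
\begin{itemize}
\item $b=0$, where \eqref{neg} forces $a>K$;
\item $b=b_*$ and $a\ge m$;
\item $b=1$ and $a\ge1$, for even $m$;
\item $b\in\{2,\frac73\}$ and $a\ge1$, for $m=2$.
\end{itemize}
Outside these lines and (N1)--(N7), every $(a,b)$ falls under one of the four steps below. Put $\kappa=\ce{i\theta}-1$ and $r=\kappa-\fl{i/m}$. Since $mi>(m^2-1)\kappa$, we have
\begin{equation}\label{rr}
i>(m^2-1)(m\kappa-i)\ge(m^2-1)(m(r-1)+1).
\end{equation}
In Steps 1--3 we write $j=F(i)+1=\fl{ia}-\kappa$.

\smallskip\emph{Step 1.} In the following regions \eqref{star} holds for all $i$, so Lemma~\ref{path} applies.
\begin{itemize}
\item $a\ge l$ and $b\ge1/l$ for an integer $l\ge2$. Here $G(j)\ge i-\ce{\kappa/2}+\fl{j/K}$. If $\kappa\ge1$, then $j\ge2i-\kappa\ge m\kappa+1\ge K(\kappa+1)/2$.
\item $a\ge1+\frac1m$ and $b\ge1$. Here $j\ge i-r$ and $G(j)\ge j+\fl{j/K}$. If $r\ge1$, then \eqref{rr} gives $i\ge(K+1)r$.
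\item $a\ge1$, $b\ge\frac m{m-1}$ and $m\ge3$. It suffices to show $\fl{\frac j{m-1}}+\fl{\frac jK}\ge\kappa$, and we know $j>\kappa(m-1-\frac1m)$. For $\kappa\le m$ the first term suffices. For $\kappa>m$ the sum exceeds $\frac54\kappa-2\ge\kappa-1$.
\item $a\ge1$, $b\ge\frac52$ and $m=2$. Here $i<(3-\frac1{b+2})j$, which settles $b\ge3$. For $b<3$ use $\fl{5j/2}+\fl{j/3}\ge\ce{14j/5}-1$, which need only be checked for $j\le6$.
\end{itemize}

\emph{Step 2.} Let $m=2$ and $2<b<\frac52$. Then $\theta<\frac{16}{25}$, so $j>\frac9{25}i+\fl{i(a-1)}$.

Suppose $a\ge\frac98$. For $i\ge8$ we get $G(j)\ge\frac{7j-2}3>i-1$. Express the data of $D_0$ through $\zeta_1$ and $\zeta_2$. The only principal part is at $q_2$, and its monomials have $\frac58\le\frac hi<\frac23$, hence $i\ge8$. So $\delta_Z=0$ on every $Z_{8,j}$, and Lemma~\ref{path} applies.

Suppose $a\ge\frac{12}{11}$ and $b>\frac73$. For $i\ge11$ we get $G(j)\ge\frac{8j-4}3>i-1$. Use $\zeta_2$ and $\zeta_{7/3}$ in the same way. Now $\frac7{11}\le\frac hi<\frac23$ forces $i\ge11$.

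\smallskip\emph{Step 3.} Let $b=1/KI$ and $K+\frac1m\le a<K+\frac KI$. We saw that $\pi(D_0)=0$, and $G(KI)\ge I$. By Proposition~\ref{res}(c) it remains to check \eqref{star} for $i>I$. We have $j\ge Ki-r$, so assume $r\ge1$ and put $r'=\ce{r/K}$. Then $i\ge r'(I+1)$; for $r'\ge2$ this follows from \eqref{rr}. Hence $\fl{j/K}\ge i-r'$ and $\fl{jb}\ge r'$.

\smallskip\emph{Step 4.} Let $a\ge m$ and $0<b<1/m$, outside the cases already treated. Express the data of $D_0$ through $w$ and $\zeta_0$. Then $\delta_Z$ is represented by a principal part at $q_2$ whose monomials satisfy $i/m\le h<i\theta$. If all such monomials lie in $\Gamma$, we can remove them in order using the functions $\psi_u$, and $\delta_Z=0$.

Write such a monomial as $(i,h)=p\,\mathbf s'-d\,\mathbf s$. The inequalities become $p=mh-i\ge0$ and $d<(p-d)b$. Since $\Gamma$ is closed under addition, it suffices to treat $\mathbf s$, $\mathbf s'$, and the monomials with $d\ge1$. Now put $j=\fl{ia}-h$. From $mi-h=K(i-h)+p$ we see that membership in $\Gamma$ means
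\begin{equation}\label{mem}
\fl{jb}+\Big\lfloor\frac{p+\fl{i(a-m)}}K\Big\rfloor\ge h .
\end{equation}
We may decrease $a$, which leaves four cases.
\begin{itemize}
\item $b>b_*$, $a\le m+\frac mI$, and $Jb\ge K$ where $J=\fl{Ia}-K$. Then $\mathbf s,\mathbf s'\in\Gamma$. For $d\ge1$ we have $p>Kd$, $j\ge pJ-dm^2$ and $J\ge Km^2/2$. So the two terms in \eqref{mem} are at least $Kp-2d$ and $d$, and their sum is at least $h=Kp-d$.
\item $b<b_*$, $a=m+\frac lm$ with $1\le l\le m$, and $(m^2-1+l)b\ge1$. Then $j\ge h(m^2-1+l)-Kp$, so the first term is at least $h-\ce{Kp/m^2}$. This settles $\mathbf s$. For $d\ge0$ we have $d\le p/m^2$, and the second term is at least $\fl{h/K}\ge p-d\ge Kp/m^2$.
\item $a=K+\frac1m$ and $b\ge\frac1{KI-1}$. Then $j=Ki-\ce{p/m}$, so $G(j)\ge i-\ce{p/mK}+\fl{jb}$. This settles $\mathbf s$ and $\mathbf s'$. For $d\ge1$ we have $p\ge2$ and $i>p(m^2-1)$. Hence $j\ge\frac p2(KI-1)$ and $\fl{jb}\ge\fl{p/2}\ge\ce{p/mK}$.
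\item $a=K+\frac KI$. Then $\mathbf s\in\Gamma$. For $d\ge0$ we have $j=Ki-\ce{d/I}\ge p-d$, so $\fl{j/K}\ge i-d$ and $jb\ge d$.
\end{itemize}
This completes the proof of Theorem~\ref{A}.\qed

\section{Proof of Theorem~\ref{B}}

Let $V_0,\dots,V_3$ be the vertices of $P$, counterclockwise from the origin. Consider the points $V_1-(1,1)$, $V_2+(1,3)$ and $(1,2)$. Adding any one of them to $P$ gives a polygon of area at least $m^2/2$ that is not a triangle. So none of them lies in $\Delta$. The segment between any two of them meets $P$, so they are cut off by three different sides.

It follows that $\Delta$ has two lower sides of slopes $\sigma_0<1$ and $\sigma_2>3$, and an upper side of slope $s$ with $\frac32<s<2$. Call the vertices $L,R,Q$ from left to right. The edge $e_1$ is attached to $R$. The edge $e_0$ is attached to $L$ if $\sigma_0>0$, and to $R$ if $\sigma_0<0$. The edge $e_2$ is attached to $Q$ if $\sigma_2<4$, and to $R$ if $\sigma_2>4$. The edge $e_3$ is attached to $L$ if $s<2-\frac1m$, and to $Q$ if $s>2-\frac1m$.

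Case (1) is a MDS by Lemma~\ref{vert}. Case (2) is a MDS by \cite[Theorem 1.4(1)]{GGK3}, applied to the triangles $RT(m,m\mp1)_{\alpha,0}$ of that paper; see also \cite{GGK4}.

\subsection{Reduction to two hidden edges}
Suppose $\zeta$ defines $D$ and we are not in case (2). Write $p_\nu=p_{e_\nu}$, and use $L,R,Q$ also for the vertices of $\Delta'$. In Lemma~\ref{first} we have
\[ p_0^\circ=u,\qquad p_2^\circ=u+\beta(1,2),\qquad p_3^\circ=p_2^\circ+\alpha(0,1), \]
and $p_1^\circ$ equals $p_0^\circ$ for odd $m$ and $p_2^\circ$ for even $m$.

Suppose $\sigma_0\le0$ and $\sigma_2\ge4$. Then $\zeta$ has the same orders as $\chi^R$ along $e_0,e_1,e_2$, so $\beta=0$ and $u=R$. Thus $\lambda_e=0$ for two hidden edges, and $\ell=0$. If $e_3$ were hidden, $p_3-R$ would be a vertical side. So $e_3$ is exposed, and we are in case (1).

Now suppose $\sigma_0>0$ or $\sigma_2<4$. Then $\ell\ne0$, since otherwise a lower side would have slope $2$. If a hidden edge had length at least two, $\chi^{\vec e}$ would take distinct negative values on $C\cap B_e$. Lemma~\ref{first} would then give $\lambda_e=0$ and $\ell=0$. So either $m=3$, or $m=4$ and $\sigma_0=0$. Put $X_0=x(R-L)$ and $X_2=x(Q-R)$, so that
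\[ s=(\sigma_0X_0+\sigma_2X_2)/(X_0+X_2). \]

For $m=4$ we have $(\lambda_1,\lambda_2,\lambda_3)=(-2\ell_0,\,4\ell_1-2\ell_0,\,\ell_1)$. If $e_3$ is hidden, this gives $x(p_3-R)=-(\sigma_2-3)X_2<0$. Then $p_3=L$ and $s=\sigma_2/(\sigma_2-2)>2$, which is impossible.

For $m=3$ we have $y=\tau(\tau+1)(\tau+2)$ and
\[ (\lambda_0,\dots,\lambda_3)=(2\ell_0-4\ell_1,\ 2\ell_0,\ \ell_1-\ell_0,\ \ell_1). \]
For an exposed edge define $p_\nu$ by the formula of Lemma~\ref{first}; it lies on the line of the corresponding side. With $d_\nu=p_\nu-p_{\nu-1}$ and $\eta=y-2x$ we obtain
\[ x(d_1)=2\eta(d_2),\qquad 2x(d_3)=\eta(d_1). \]
These relations exclude a third hidden edge, as follows.
\begin{itemize}
\item If $e_0$ and $e_2$ are hidden, the first relation forces $d_1,d_2\ne0$ and $X_0=2(\sigma_2-2)X_2$. Then $s<\frac53$, so $p_3=L$. The second relation gives $\sigma_0X_0=-2X_2$, although $\sigma_0>0$.
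\item If $\sigma_0=0$ and $e_3$ is hidden, then $x(d_3)=-2(\sigma_2-2)X_2$. So $p_3=L$ and $s=\sigma_2/(2\sigma_2-4)<\frac32$.
\item If $\sigma_2=4$ and $e_3$ is hidden, then $x(p_3-R)=(2\sigma_0-3)X_0/4$. So $p_3=L$ and $\sigma_0=-\frac12$.
\end{itemize}

What remains are the three one-parameter families of cases (3), (4), (5), with the third slope to be determined. Section~\ref{s3} applies to them. In case (4) we reverse the sign of $\mu$, so that $\mu=p'-p$.

The vertex coefficients $\xi[V_0],\dots,\xi[V_3]$ are $1,2,-1,-1$ for $m=3$ and $1,1,2,1$ for $m=4$. The restriction of a companion $f$ to $C$ is determined by its divisor, up to a constant. Put $A=4\mu_1-\mu_2$. In the three cases $f|_C$ is a constant times $w^{\mult f}$ times, respectively,
\[ \chi^{p'}\Big(\frac z{\Phi_3}\Big)^{A}\ \ (\text{if }c_0=0),\qquad
\chi^{p}\frac{z^{A+c_2+\mu_1-\mu_2}}{\Phi_3^{A+c_2}},\qquad
\chi^{p'}\frac{z^{A+2c_0}}{\Phi_4^A\Phi_5^{c_0}} . \]
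Evaluating on the two hidden edges by \eqref{par} gives, respectively,
\begin{equation}\label{ratio}
\frac{f[p']}{f[p]}=(-1)^{\mu_1+\mu_2},\qquad(-1)^{\mu_1+c_2}2^{\mu_1-2\mu_2},\qquad(-1)^{\mu_1+\mu_2+c_0}2^{2\mu_2-7\mu_1}.
\end{equation}
We normalize $g$ so that its initial coefficient along $B$ is $1$.

\subsection{Cases (4) and (5)}
Here
\[ F(i)=\fl{i/b}-\ce{i\theta},\qquad G(j)=\fl{jb}+\fl{j/3}, \]
with $(b,\theta)=(\frac{\sigma_0}{1-\sigma_0},\frac35)$ in case (4) and $(b,\theta)=(\frac{4-\sigma_2}{\sigma_2-3},\frac49)$ in case (5). The area condition $(\frac1b-\theta)(b+\frac13)\ge1$ forces $b<1$.

Let $b\le\frac12$, $\kappa=\ce{i\theta}-1<\frac35i$ and $j=F(i)+1$. Then $\fl{jb}\ge i-\fl{\kappa/2}-1$. For $i\ge2$ we also have $j\ge2i-\kappa\ge3\fl{\kappa/2}+3$, so \eqref{star} holds. For $i=1$ it holds when $b\le\frac13$ or $b=\frac12$, and these surfaces are MDS.

The pair $(1,1)$ is critical for $\frac12<b<1$, and $(1,2)$ is critical for $\frac13<b<\frac12$. We use $w$, $v$ and
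\[ \zeta'=v^2\xi_m-2xw^2(\xi_m-2xw^2\xi_{m-2}). \]
Expanding shows that the Newton polygon of $\zeta'$ has vertices $(0,0),(3,1),(5,9),(2,4)$ for $m=3$, and $(0,0),(3,0),(6,11),(2,4)$ for $m=4$. So $\zeta'$ is a companion. The data $(\mu;c_2,c_3)$ in case (4), and $(\mu;c_0,c_3)$ in case (5), are
\[
\begin{array}{c|ccc}
 & w & v & \zeta'\\ \hline
(4) & (0;0,3) & (0;2,1) & ((3,1);0,2)\\
(5) & (0;0,4) & (0;2,0) & ((3,11);0,0)
\end{array}
\]
List the corners counterclockwise, so that the signs $\epsilon_q$ are $-,+,-,+$. Proposition~\ref{res} and \eqref{ratio} give the following values. We do not use $v$ for the pair $(1,2)$.
\[
\begin{array}{cc|c|c|c|ccc}
 & (i,j) & u_q & \text{data of }g & g[p'] & \pi(w)&\pi(v)&\pi(\zeta')\\ \hline
(4)&(1,1)& (0,1),(3,1),-(2,1),(1,2) & ((5,2);1,2) & 2 & 1&2&-\frac14\\
(4)&(1,2)& (0,1),(4,1),-(3,1),(1,3) & ((7,2);0,2) & -8 & 1& &-\frac14\\
(5)&(1,1)& -(1,2),(2,7),-(3,11),(0,1) & ((5,18);1,3) & 2 & -1&2&-\frac14\\
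(5)&(1,2)& -(1,1),(3,11),-(4,15),(0,1) & ((7,26);0,3) & -8 & -1& &-\frac14
\end{array}
\]
Together with $\pi(g)=0$, this determines $\pi$ on data with all $c_\nu=0$. At the two ends of the range of $\mu$, the four rows give
\[
\begin{array}{ll}
\pi(2,1)=-\frac7{12},\quad \pi(3,1)=-\frac{11}{12};\qquad&\pi(3,1)=-\frac{11}{12},\quad \pi(4,1)=\frac14;\\[3pt]
\pi(2,7)=0,\quad \pi(3,11)=-\frac14;&\pi(3,11)=-\frac14,\quad \pi(4,15)=1.
\end{array}
\]
So $\pi(D_0)\ne0$ for $\frac12<b<1$. For $\frac13<b<\frac12$ it vanishes only in the direction $3(3,1)+11(4,1)=(53,14)$ in case (4), and $4(3,11)+(4,15)=(16,59)$ in case (5). Since $G(3)\ge1$, Proposition~\ref{res}(c) shows that these two surfaces are MDS and the others in these ranges are not.

\subsection{Case (3)}
Put $t=4-\sigma_2$. Then
\[ F(i)=\fl{i/t}-i-\ce{3i/7},\qquad G(j)=\fl{j/(3-t)}. \]
The area condition $t+1/t\ge31/7$ forces $t<\frac14$. Inequality \eqref{star} reads
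\[ \fl{it}+\fl{i(1/t-4)}\ge\ce{3i/7}-1. \]
It is clear for $t\le\frac15$. For $\frac15<t\le\frac3{13}$ the left side is at least $\fl{i/5}+\fl{i/3}$. This exceeds $\frac37i-1$ for $i\ge5$, and smaller $i$ are immediate. So $X$ is a MDS when $\sigma_2\ge\frac{49}{13}$.

For $\frac3{13}<t<\frac14$ we have $F(1),F(2),F(3)=2,5,7$, and $(3,8)$ is critical. The vectors $u_q$ are, counterclockwise,
\[ -(9,1),\quad(3,11),\quad-(13,49),\quad-(1,1). \]
The companion $g$ has data $((16,60);0,1)$, and $g[p']=1$. We need two more companions.

The first is the polynomial $\zeta_*$ of the first family with $m=2$. It has multiplicity $9$ and is supported where $y\ge0$, $15x-4y\le90$ and $8x-5y\ge5$. At lattice points this implies $5x-3y\ge4$. Lemma~\ref{comp} applies to the resulting quadrilateral, because $8+\frac{11}{15}+\frac{12}{43}>9$. So $\zeta_*$ is a companion of the present $\xi$, with data $((4,15);0,1)$. It is admissible and contains no $u_q$, so $\pi(\zeta_*)=0$. Comparing with $g$, we see that $\pi$ vanishes on $((4,15);0,0)$ and on $(0;0,1)$.

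For the second, the polygon with vertices $(0,0),(4,0),(7,11),(6,10)$ has $29$ lattice points. It supports a polynomial $f$ of multiplicity at least $7$. This is a companion by Lemma~\ref{comp}, because $8+\frac8{11}+\frac38>9$. It is admissible, and $f[(4,0)]=f[(7,11)]$ by \eqref{ratio}. The sextic
\[ H=(x-2)(x-3)(x-4)(x-5)\big((5y-8x+8)(5y-8x+3)-4(x-1)(x-6)\big) \]
takes opposite nonzero values at $(6,10)$ and $(7,11)$, and vanishes at the other lattice points of the polygon. Since $\mult f\ge7$, we have $\sum_uf[u]H(u)=0$, so $f[(6,10)]=f[(7,11)]$. Proposition~\ref{res}(b) now gives $\pi(f)=1+1=2$.

Therefore $\pi(D_0)$ vanishes only for the slope $\frac{15}4$, that is, for $t=\frac14$. Hence $X$ is not a MDS for $\frac3{13}<t<\frac14$. This completes the proof of Theorem~\ref{B}.\qed

\end{document}
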